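\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[total={150mm,215mm}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{Dirichlet series with bilinear cancellation are strongly universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\tm}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\vskip 5pt\noindent\textbf{#1}\ }

\begin{document}
\maketitle

\begin{abstract}
Li recently proved that the Dirichlet series of the Thue--Morse sequence has zeros in its half-plane of absolute convergence. The Linnik--Ibragimov conjecture predicts that this series is universal in the critical strip, but the usual proofs of universality need an Euler product or linearly independent frequencies. We prove the conjecture, unconditionally and in its strong form, for Dirichlet series whose coefficients satisfy estimates of the kind used in Vinogradov's method. It follows that the Thue--Morse series is strongly universal in the whole strip $1/2<\Re(s)<1$. The same holds for Hecke's zeta-function, the Beatty zeta-function and the Hardy--Littlewood series whenever the parameter is an algebraic irrational.
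\end{abstract}

\section{Introduction}

Voronin \cite{Voronin} discovered in 1975 that the vertical shifts of the Riemann zeta-function approximate every non-vanishing analytic function on a small disc in the strip $1/2<\Re(s)<1$. Gonek \cite{Gonek} and Bagchi \cite{Bagchi} found that for many Hurwitz zeta-functions the target function may even have zeros, a property now called strong universality. A conjecture attributed to Linnik and Ibragimov predicts that universality is shared by all Dirichlet series that continue beyond their half-plane of absolute convergence and satisfy natural conditions; see \cite{Steuding} and \cite{Matsumoto}. Some conditions are needed, and finding them is part of the problem.

Most of the evidence comes from Euler products, from functions built from finitely many Euler products, and from series with linearly independent frequencies, for which see also Bayart \cite{Bayart}. In all these cases one is led to a sum of terms that can be rotated independently, and a rearrangement theorem or the Hahn--Banach theorem finishes the proof. In a series $\sum a_nn^{-s}$ with non-multiplicative coefficients we can still rotate the terms at the primes. The composite terms then move as well, and no logarithm removes them.

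Several classical series are of this kind. Hardy and Littlewood \cite{HL} studied $\sum e^{2\pi i\alpha n^2}n^{-s}$, and Hecke \cite{Hecke} introduced $\sum(\{n\alpha\}-\frac12)n^{-s}$. The closely related Beatty zeta-function was studied by Banks \cite{Banks}. Allouche and Cohen \cite{AC} continued the Dirichlet series of the Thue--Morse sequence to the whole plane, and Allouche \cite{Allouche} asked whether it has any zeros other than the ones they found. The closest result to ours is the recent answer of Li \cite{Li}. He proved that a real series with suitably normalized bounded coefficients has zeros in $\Re(s)>1$ if $a_p$ and $a_{kp}$ are uncorrelated along the primes for each fixed $k>1$, and he verified this for the Thue--Morse series with its even terms removed. That argument depends on absolute convergence. As far as we know, none of these four series has been proved universal on any disc. For the linear phase $a_n=e^{2\pi i\alpha n}$, strong universality is stated in a preprint of Righetti \cite{Righetti}, which we do not use.

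The purpose of this paper is to prove the Linnik--Ibragimov conjecture for a class of series that is defined by cancellation rather than by multiplicativity. We assume a power saving in sums over intervals and in bilinear sums, together with a Siegel--Walfisz version of Li's condition. The saving in the bilinear sums may be arbitrarily small, and it has no influence on the width of the strip. We deduce strong universality for all four series above. We make no claim about the conjecture for Dirichlet series outside this class.

We work in Bagchi's probabilistic setting. Starting from a random completely multiplicative function, we rotate its values at the primes slightly, one dyadic block at a time. Constructions by blocks of primes have been used for Helson zeta-functions by Seip \cite{Seip} and by Bochkov and Romanov \cite{BR}. Here each block is used to cancel the effect that the earlier blocks have on the composite numbers. The main point is that the bilinear estimate forces the rotations to decay, eventually almost like $p^{-1/2}$. Our other tools are Markov's inequality for polynomials, Brouwer's fixed point theorem and, for the Thue--Morse sequence, the digit truncation method of Mauduit and Rivat \cite{MR1,MR2}.

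\section{Strong universality}

We write $e(x)=e^{2\pi ix}$, and $p$ always denotes a prime. The number $\eps>0$ is arbitrarily small, and implied constants may depend on it. For $1/2\le\sigma_0<1$ we let
\[
 S_{\sigma_0}=\{s\in\C:\sigma_0<\Re(s)<1\},\qquad S=S_{1/2}.
\]
The space $\cH(S_{\sigma_0})$ of analytic functions carries the topology of locally uniform convergence. We allow coefficients in $\C^r$, written as columns and measured in the Euclidean norm, so that joint universality is included.

\begin{defn}
A function $F$ with values in $\C^r$ is \emph{strongly universal} in $S_{\sigma_0}$ if
\[
 \liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\max_{s\in\cK}|F(s+it)-f(s)|<\eps\Big\}>0
\]
whenever $\eps>0$, the set $\cK\subset S_{\sigma_0}$ is compact with connected complement, and $f:\cK\to\C^r$ is continuous on $\cK$ and analytic in its interior.
\end{defn}

\begin{defn}\label{def2}
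A bounded sequence $a_n\in\C^r$ is a \emph{Vinogradov sequence} if it has the following two properties.
\begin{enumerate}
\item[(B)] There are constants $0<c_0\le1$ and $C\ge0$ such that
\[
 \sum_{m\le M}\sum_{n\le N}\alpha_m\beta_na_{mn}\ll M^{1-c_0}N(\log 2N)^C
\]
whenever $1\le M\le N$ and $|\alpha_m|,|\beta_n|\le1$.
\item[(P)] There are bounded row vectors $b_p\in\C^r$ such that for every $A>0$
\[
 \sum_{p\le x}a_{kp}b_p=\mathbf 1_{k=1}\,\pi(x)\,\mathrm{Id}+O_A\big(x(\log x)^{-A}\big),
\]
uniformly for integers $1\le k\le(\log x)^A$.
\end{enumerate}
\end{defn}

In (B) we may impose a condition $\phi(m)<\psi(n)$, where $\phi$ and $\psi$ take integer values of size $O(Y)$, at the cost of a factor $O(\log 2Y)$. This follows by writing the indicator function of an interval of integers as a Fourier integral. We refer to it as separation of variables.

Let $\Omega$ be the compact group of completely multiplicative functions of modulus one, with its Haar probability measure. We put
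\[
 F(s)=\sum_{n=1}^\infty a_nn^{-s},\qquad F(\omega,s)=\sum_{n=1}^\infty a_n\omega(n)n^{-s}\quad(\omega\in\Omega).
\]

\begin{thm}\label{thm1}
Let $(a_n)$ be a Vinogradov sequence. Then $F(\omega,s)$ converges in $S$ for almost all $\omega$, and the support of the distribution of $(\omega,F(\omega,\cdot))$ is all of $\Omega\times\cH(S)^r$.
\end{thm}

\begin{proof}
Denote the support by $\Xi$. We divide the proof into five steps.

\step{1. A typical starting point.}
Let $(c^{(\ell)}_n)_{n\geq1}$ be uniformly bounded sequences, indexed by integer vectors $\ell\ne0$ of a fixed dimension. The $2q$-th moment of $\sum_{n\le x}\omega(n)c_n^{(\ell)}$ is $\ll\sum_{n\le x^q}d_q(n)^2\ll_q x^{q+1}$. By the Borel--Cantelli lemma with $q$ large, almost every $\omega$ satisfies
\[
 \sum_{n\le x}\omega(n)c^{(\ell)}_n\ll x^{1/2}(x|\ell|)^\eps
\]
for all $x\geq1$ and all $\ell$. For $N=2^j$ and integers $j,K\ge1$, $0\le u\le K$ and $0\le v\le4K$, define the bounded matrices
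\begin{equation}\label{Adef}
 A_k=A_k(j,K,u,v)=\frac1N\sum_{\substack{N<p\le N+uN/K\\ kp\le vN}}a_{kp}b_p .
\end{equation}
Then almost every $\omega$ satisfies, uniformly in all the parameters,
\begin{align}
 \sum_{n\le x}\omega(n)a_{mn}&\ll x^{1/2}(mx)^\eps,\label{R1}\\
 \sum_{n\le x}\omega(n)A_{mn}&\ll x^{1/2}(mxKj)^\eps,\label{R2}\\
 \sum_{p\le x}\omega(p)^2a_{mp}\overline{b_p}&\ll x^{1/2}(mx)^\eps.\label{R3}
\end{align}
For \eqref{R3} we used that $\omega^2$ has the same distribution as $\omega$. By \eqref{R1} the series $F_m(s)=\sum_na_{mn}\omega(n)n^{-s}$ converges for $\Re(s)>1/2$ and is $O(m^\eps)$ on compact sets.

Suppose that $\chi\in\Omega$ satisfies
\begin{equation}\label{close}
 \sum_p|\chi(p)-\omega(p)|p^{-\sigma}<\infty\qquad\text{for all }\sigma>1/2.
\end{equation}
We have $\chi=\omega*\gamma$, where $\gamma$ is multiplicative and $\gamma(p^j)=\chi(p)^{j-1}(\chi(p)-\omega(p))$. Thus $\sum|\gamma(m)|m^{-\sigma}<\infty$ for $\sigma>1/2$. It follows from \eqref{R1} that $\sum_{n\le x}a_n\chi(n)\ll x^{1/2+\eps}$ and that
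\begin{equation}\label{conv}
 F(\chi,s)=\sum_m\gamma(m)m^{-s}F_m(s)\qquad(\Re(s)>1/2),
\end{equation}
where the right side converges absolutely and locally uniformly.

By Fubini's theorem, almost every $\omega$ also has the following property. For each $y$, and for almost every $\chi$ among those that agree with $\omega$ at all primes $p>y$, the pair $(\chi,F(\chi,\cdot))$ lies in $\Xi$. The right side of \eqref{conv} is continuous in $(\chi(p))_{p\le y}$ and $\Xi$ is closed, so this holds for every such $\chi$. Restricting \eqref{conv} to $y$-smooth $m$ and letting $y\to\infty$, we conclude that
\begin{equation}\label{insupp}
 (\chi,F(\chi,\cdot))\in\Xi\qquad\text{whenever \eqref{close} holds.}
\end{equation}
From now on we fix an $\omega$ with all these properties. Implied constants may depend on $\omega$, $(a_n)$ and $(b_p)$.

\step{2. The target.}
Let $\cK\subset S$ be a closed rectangle and let $\max_{\cK}\Re(s)<\theta_1<1$. We need the standard fact that, for every $Y$, each $f\in\cH(S)^r$ is a uniform limit on $\cK$ of finite sums
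\begin{equation}\label{tau}
 \sum_{n>Y}\tau_nn^{-s},\qquad|\tau_n|\le n^{\theta_1-1}.
\end{equation}
It is enough to treat $r=1$. If the claim fails, the Hahn--Banach theorem gives a measure $\mu$ on $\cK$ with $\int f\,d\mu\ne0$ such that $\rho(x)=\int x^{-s}d\mu(s)$ satisfies $\sum n^{\theta_1-1}|\rho(n)|<\infty$. Since $\rho'(x)\ll x^{-3/2}$, the integral $\int_1^\infty x^{z-1}\rho(x)\,dx$ is then analytic for $\Re(z)<\theta_1$. For $\Re(z)<1/2$ it equals $\int(s-z)^{-1}d\mu(s)$. This Cauchy transform therefore extends from the complement of $\cK$ to an entire function that vanishes at infinity. Hence it is zero, and Cauchy's formula gives the contradiction $\int f\,d\mu=0$.

\step{3. One block of primes.}
In the rest of the proof $i$ denotes an integer. Let $I_i=(2^i,2^{i+1}]$. Let $\cP_i$ be the space of polynomials of degree at most $2i$ with values in $\C^r$, normed by $\|Q\|=\sup_{I_i}|Q|$. Markov's inequality gives
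\begin{equation}\label{markov}
 |Q'(x)|\le8i^22^{-i}\|Q\|\qquad(x\in I_i),
\end{equation}
so partial summation against $Q$ costs a factor $O(i^2\|Q\|)$. For $p\in I_i$ put $z=b_pQ(p)$. When $|z|\le1/5$ we define
\begin{equation}\label{gQ}
 g_Q(p)=\frac{\omega(p)+z}{1+\bar z\omega(p)}-\omega(p)=z-\bar z\,\omega(p)^2+O(|z|^2).
\end{equation}
Then $|\omega(p)+g_Q(p)|=1$ and $|g_Q(p)|\le1/2$. For a sequence $d=(d_n)_{n\in I_i}$ in $\C^r$ we write
\[
 D(d)=\max_{x\in I_i}\Big|\sum_{2^i<n\le x}d_n\Big|.
\]
We claim that if $i$ is sufficiently large and $D(d)\le2^ii^{-11}$, then there is a $Q\in\cP_i$ with
\begin{equation}\label{Qbound}
 \|Q\|\ll i^52^{-i}D(d)
\end{equation}
such that, for all scalar polynomials $R$ of degree at most $2i$,
\begin{equation}\label{match}
 \sum_{p\in I_i}a_pg_Q(p)R(p)=\sum_{n\in I_i}d_nR(n).
\end{equation}

To see this, put $\langle Q,R\rangle=\sum_{p\in I_i}R(p)^*Q(p)$ for $Q,R\in\cP_i$. By \eqref{markov} we have $|Q|\ge\|Q\|/2$ on a subinterval of $I_i$ of length $2^i/(16i^2)$. By the prime number theorem with the classical error term, this subinterval contains $\gg2^ii^{-3}$ primes. Thus $\langle Q,Q\rangle\gg2^ii^{-3}\|Q\|^2$. Define $\Pi d\in\cP_i$ by requiring $\langle\Pi d,R\rangle=\sum_nR(n)^*d_n$ for all $R\in\cP_i$. Taking $R=\Pi d$ and summing by parts, we get
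\begin{equation}\label{Pi}
 \|\Pi d\|\ll i^52^{-i}D(d).
\end{equation}
Let $h(Q)$ be the sequence that equals $a_pg_Q(p)-Q(p)$ at the primes and vanishes elsewhere. By \eqref{gQ}, \eqref{R3} and the case $k=1$ of (P),
\[
 D(h(Q))\ll2^i\|Q\|\big(i^{-6}+\|Q\|\big).
\]
The ball $\|Q\|\le2\|\Pi d\|$ has radius $O(i^{-6})$, so on this ball \eqref{Pi} gives $\|\Pi h(Q)\|\ll\|Q\|/i$. For large $i$ the continuous map $Q\mapsto\Pi d-\Pi h(Q)$ therefore sends the ball into itself. By Brouwer's theorem it has a fixed point, which satisfies \eqref{Qbound} and \eqref{match}.

\step{4. The effect on the composite numbers.}
For $1/2<\theta<1$ we put
\begin{equation}\label{param}
 \lambda=\frac{1-\theta}2,\qquad\eta=\frac{c_0\lambda}9,\qquad\delta=\frac\eta3\Big(\theta-\frac12\Big),\qquad\theta'=\theta-\delta.
\end{equation}
Let $X=2^i$. Suppose that $\chi\in\Omega$ is given on the primes $p\le X$ by
\begin{equation}\label{hyp}
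 \chi(p)=\omega(p)+g_{Q_j}(p)\quad(p\in I_j),\qquad\text{where}\quad\|Q_j\|\le H2^{-j(1-\theta)}\quad(j<i).
\end{equation}
These values determine $\chi$ at all composite numbers in $I_i$. Put
\[
 G_i=\max_{j<i}2^{j(1-\theta')}\|Q_j\|.
\]
We claim that for $x\in I_i$ and $i$ sufficiently large in terms of $H$ and $\theta$,
\begin{equation}\label{key}
 E(x):=\sum_{\substack{X<n\le x\\ n\text{ composite}}}a_n\big(\chi(n)-\omega(n)\big)\ll_{H,\theta}(1+G_i)X^{\theta'}i^{-6}.
\end{equation}

We may assume that $\chi(p)=\omega(p)$ for $p>X$. Let $g$ be the multiplicative function supported on the squarefree numbers with $g(p)=\chi(p)-\omega(p)$. By \eqref{hyp},
\begin{equation}\label{gsize}
 g(m)\ll m^{\theta-1+\eps}.
\end{equation}
The identity
\[
 \frac{1-\omega(p)T}{(1-\chi(p)T)(1+g(p)T)}=1+\frac{\chi(p)g(p)T^2}{(1-\chi(p)T)(1+g(p)T)}
\]
shows that $\chi=g*\nu$ with $\nu=\omega*w$, where $w$ is supported on the squarefull numbers and $|w|\le1$. In particular $\nu(n)\ll n^\eps$. The sum of $d^{-1/2}$ over squarefull $d\le x$ is $O(\log 2x)$, so \eqref{R1} and \eqref{R2} hold with $\nu$ in place of $\omega$. Together with \eqref{gsize} this gives, for $x\le2Z$,
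\begin{equation}\label{smallm}
 \sum_{m\le Z^{1-\eta}}g(m)\sum_{n\le x/m}\nu(n)c_{mn}
 \ll Z^{1/2}(Zi)^\eps\sum_{m\le Z^{1-\eta}}m^{\theta-3/2}
 \ll Z^{\theta-3\delta}(Zi)^\eps.
\end{equation}
Here either $c=a$, or $c$ is a sequence \eqref{Adef} with $K=Z$ and $j<i$.

Put $y=X^{1-\lambda}$. Let $\chi'\in\Omega$ agree with $\chi$ at the primes $p\le y$ and with $\omega$ at the other primes. We first show that
\begin{equation}\label{smooth}
 \sum_{n\le x}a_n\chi'(n)\ll X^{\theta-2\delta}\qquad(x\le2X).
\end{equation}
Write $\chi'=g'*\nu'$ as above, so that the sum equals $\sum_{mn\le x}g'(m)\nu'(n)a_{mn}$. The terms with $m\le X^{1-\eta}$ are acceptable by \eqref{smallm}, which applies equally to $\chi'$.

In the remaining terms $n\le2X^\eta$, and $m$ is squarefree and $y$-smooth. Let $m_1$ be the product of the smallest prime factors of $m$, stopped as soon as it exceeds $X^{\lambda/3}$, and write $m=m_1m_2$. Then $m_1\le X^{1-2\lambda/3}$, so both factors exceed $X^{\lambda/3}$. For fixed $n$ they are linked only by the conditions that $X^{1-\eta}<m_1m_2\le x/n$, and that the largest prime factor of $m_1$ is less than the smallest prime factor of $m_2$. We restrict $m_1$ and $m_2$ to dyadic ranges of sizes $M_1$ and $M_2$, separate the variables, and apply (B) in the variables $nm_1$ and $m_2$. By \eqref{gsize} the sum over $m_1$ and $m_2$ is
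\[
 \ll(M_1M_2)^{\theta-1}\cdot nM_1M_2\,X^{-c_0\lambda/3+\eps}\ll nX^{\theta-3\eta+\eps}.
\]
Summing over $n$ and the dyadic ranges gives $O(X^{\theta-\eta+\eps})$. This proves \eqref{smooth}. The same bound holds for $\omega$ in place of $\chi'$, by \eqref{R1}.

Since $y>X^{3/4}$, a number $n\in I_i$ with $\chi(n)\ne\chi'(n)$ is uniquely of the form $kp$ with $p>y$ and $2\le k\le2X^\lambda$. In that case $\chi(n)-\chi'(n)=\chi(k)g(p)$. Hence
\[
 E(x)=\sum_{2\le k\le2X^\lambda}\chi(k)\sum_{\substack{p>y\\X<kp\le x}}g(p)a_{kp}+O(X^{\theta-2\delta}).
\]
We replace $g(p)$ by $b_pQ_j(p)$ for $p\in I_j$. By \eqref{gQ}, \eqref{R3} and \eqref{hyp}, the error for each $k$ is
\[
 \ll X^{\theta-1/2+\eps}+X^{2\theta-1}\ll X^{2\theta-1+\eps}.
\]
The total error is thus $O(X^{\theta-\lambda+\eps})$, which is acceptable.

Next we split into ranges $K<k\le2K$ and $N<p\le2N$, where $K\ge1$ and $N=2^j$ are powers of two. There are $O(i)$ pairs $(K,N)$ to consider. Each satisfies $KN\asymp X$ and $K\le2X^\lambda$, so that $K\le N$ and $j\asymp i$. Partial summation in $p$ gives
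\begin{equation}\label{Esum}
 E(x)\ll X^{\theta-2\delta}+G_iX^{\theta'}i^2\sum_{(K,N)}K^{-\theta'}\Delta(K,N),
\end{equation}
where
\[
 \Delta(K,N)=\max_{z\le2N,\ x'\le4KN}\ \frac1N\Big|\sum_{K<k\le2K}\chi(k)\sum_{\substack{N<p\le z\\kp\le x'}}a_{kp}b_p\Big|.
\]
We estimate $\Delta$ in two ways. Since $k\ge2$, condition (P) shows that for any fixed $A$
\begin{equation}\label{D1}
 \Delta(K,N)\ll_Ai^{-9}\qquad(K\le i^A).
\end{equation}
For general $K$ we round $z$ to a multiple of $N/K$ and $x'$ to a multiple of $N$. This changes the normalized sum by $O(1)$ and turns it into $\sum_{K<k\le2K}\chi(k)A_k$, with $A_k$ as in \eqref{Adef}. We insert $\chi(k)=\sum_{mn=k}g(m)\nu(n)$. The terms with $m\le K^{1-\eta}$ are covered by \eqref{smallm}. By \eqref{gsize} the other terms give each $k$ a coefficient $O(K^{\theta-1+\eta})$. After separation of variables, (B) in the variables $k$ and $p$ shows that they contribute $O(K^{\theta+\eta-c_0}i^{C+1})$. Altogether
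\begin{equation}\label{D2}
 \Delta(K,N)\ll K^{\theta-2\delta}i^{C+1}.
\end{equation}
Take $A=(C+10)/\delta$, and use \eqref{D1} for $K\le i^A$ and \eqref{D2} for $K>i^A$. Each term of the sum in \eqref{Esum} is then $O(i^{-9})$, and \eqref{key} follows.

\step{5. The construction.}
Let $f\in\cH(S)^r$, and let $\cK$ and $\theta_1$ be as in Step 2. Choose $\theta_0<1$ so close to $1$ that the number $\theta_0'$ given by \eqref{param} exceeds $\theta_1$. Let $i_0$ be large. Choose a sum \eqref{tau} with $Y=2^{i_0}$ that is within $2^{-i_0}$ of $f-F(\omega,\cdot)$ on $\cK$.

Put $Q_j=0$ for $j<i_0$. For $i\ge i_0$ we obtain $Q_i$ recursively by applying Step 3 to
\[
 d_n=\tau_n-\mathbf 1_{n\text{ composite}}\;a_n\big(\chi(n)-\omega(n)\big)\qquad(n\in I_i).
\]
In every block we set $\chi(p)=\omega(p)+g_{Q_i}(p)$. To see that this is possible, we prove by induction that
\begin{equation}\label{feas}
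 \|Q_j\|\le2^{-j(1-\theta_0')}.
\end{equation}
Suppose that this holds for $j<i$. Then \eqref{key} applies with $\theta=\theta_0$, $H=1$ and $G_i\le1$, and gives
\[
 D(d)\ll2^{i\theta_0'}i^{-6}+2^{i\theta_1}\ll2^{i\theta_0'}i^{-6}.
\]
Hence Step 3 applies, and $\|Q_i\|\ll2^{-i(1-\theta_0')}/i$. The implied constants do not depend on $i_0$ or on $(\tau_n)$. So \eqref{feas} holds for $j=i$, provided that $i_0$ is large enough.

We now improve \eqref{feas}. Suppose that $\|Q_j\|\ll2^{-j(1-\theta)}$ for some $1/2<\theta<1$. Only finitely many $\tau_n$ are non-zero. For all large $i$, therefore, \eqref{key} and \eqref{Qbound} give
\[
 2^{i(1-\theta')}\|Q_i\|\ll(1+G_i)/i.
\]
Thus $G_{i+1}\le\max(1,G_i)$ for large $i$, which means that $\|Q_j\|\ll2^{-j(1-\theta')}$. By \eqref{param} the iterates of $\theta\mapsto\theta'$ tend to $1/2$. Hence $\chi(p)-\omega(p)\ll p^{-1/2+\eps}$, and \eqref{insupp} shows that $(\chi,F(\chi,\cdot))\in\Xi$.

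It remains to compute $F(\chi,s)$ on $\cK$. By \eqref{match},
\[
 \sum_{n\in I_i}\big(a_n\chi(n)-a_n\omega(n)-\tau_n\big)R(n)=0\qquad(i\ge i_0,\ \deg R\le2i).
\]
For $s\in\cK$ the function $z\mapsto z^{-s}$ is $O_\cK(1)$ on the disc of radius $2^i$ about the midpoint of $I_i$. On $I_i$ it therefore differs by $O_\cK(4^{-i})$ from its Taylor polynomial of degree $2i$. So the last sum is $O_\cK(2^{-i})$ when $R(n)$ is replaced by $n^{-s}$. Summing over $i\geq i_0$ we obtain
\[
 F(\chi,s)=f(s)+O_\cK(2^{-i_0})\qquad(s\in\cK).
\]
Moreover $\chi(p)=\omega(p)$ for $p\le2^{i_0}$. The admissible $\omega$ are dense in $\Omega$, and $\cK$ and $i_0$ may be taken as large as we please. Hence the closed set $\Xi$ is dense in $\Omega\times\cH(S)^r$.
\end{proof}

To pass from random twists to vertical shifts we need cancellation in sums over intervals. We write $\omega_t(n)=n^{-it}$.

\begin{thm}\label{thm2}
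Let $(a_n)$ be a Vinogradov sequence. Suppose that $1/2\le\sigma_0<1$ and that
\begin{equation}\label{short}
 \sum_{x<n\le x+h}a_n\ll h^{\sigma_0+\eps}\qquad(x\ge0,\ h\ge1).
\end{equation}
Then for each non-empty open set $U\subset\Omega\times\cH(S_{\sigma_0})^r$, the set of $t\ge0$ with $(\omega_t,F(\cdot+it))\in U$ has positive lower density. In particular $F$ is strongly universal in $S_{\sigma_0}$.
\end{thm}

\begin{proof}
By \eqref{short} the series $F(s)$ converges for $\Re(s)>\sigma_0$. Gallagher's lemma \cite[Theorem 1]{Gallagher} states that
\[
 \int_{-T}^T\Big|\sum_nc_nn^{-it}\Big|^2dt\ll T^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/T}}c_n\Big|^2\frac{dx}x .
\]
We apply it with $T\geq 1$ to $c_n=a_nn^{-\sigma}\mathbf 1_{Y<n\le Y'}$, where $\sigma>\sigma_0$. For $x\le T$ the inner sum has $O(1)$ terms. For $x>T$ it is $O(x^{-\sigma}(x/T)^{\sigma_0+\eps})$. Letting $Y'\to\infty$ we get
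\[
 \frac1T\int_{-T}^T\Big|\sum_{n>Y}a_nn^{-\sigma-it}\Big|^2dt\ll Y^{1-2\sigma}+T^{1-2\sigma},
\]
locally uniformly in $\sigma$. By Cauchy's formula, the maximum of this tail over a compact subset of $S_{\sigma_0}$, shifted by $it$, is also small on average.

Let $t$ be uniformly distributed in $[0,T]$. By the Kronecker--Weyl theorem, $\omega_t$ converges in distribution to $\omega$ as $T\to\infty$. The partial sums of $F(\omega,\cdot)$ are continuous functions of $\omega$, and they converge almost surely by \eqref{R1}. It follows that
\begin{equation}\label{limit}
 (\omega_t,F(\cdot+it))\longrightarrow(\omega,F(\omega,\cdot))\qquad\text{in distribution on }\Omega\times\cH(S_{\sigma_0})^r.
\end{equation}
So far we have used only \eqref{short} and the boundedness of $(a_n)$. By Theorem \ref{thm1} and Runge's theorem, the limit distribution gives $U$ positive measure. This proves the first assertion, and the second follows from Mergelyan's theorem.
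\end{proof}

Condition (P) cannot be dropped. If $F$ satisfies (B) and \eqref{short}, then so does $(1-2^{3/4-s})F(s)$, which vanishes on a vertical arithmetic progression.

Strong universality has two further consequences, which apply to all the series below. First, by Rouch\'e's theorem, a scalar strongly universal function has $\gg T$ simple zeros with $0<\Im(s)<T$ in each substrip of $S_{\sigma_0}$. Second, Andersson \cite[Theorem 2]{Andersson} proved that strong universality implies its discrete form. Thus for each $h>0$ the approximation holds with $t=nh$ for a set of integers $n$ of positive lower density.

\section{Universality of the Thue--Morse series}

Let $\tm(n)=(-1)^{s_2(n)}$, where $s_2(n)$ is the sum of the binary digits of $n$. Let $\tm_\ell(n)=\tm(n\bmod2^\ell)$, so that $\tm(n)=\tm_\ell(n)\tm(\lfloor n/2^\ell\rfloor)$. The symbol $\E$ denotes an average.

\begin{thm}\label{thm3}
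Each of the series
\[
 \sum_{n=1}^\infty\frac{\tm(n)}{n^s}\qquad\text{and}\qquad\sum_{n=0}^\infty\frac{\tm(n)}{(n+1)^s}
\]
is strongly universal in the strip $1/2<\Re(s)<1$.
\end{thm}

\begin{proof}
Let $a_n=\tm(n)$ for odd $n$ and $a_n=0$ for even $n$. The two series equal $F(s)/(1-2^{-s})$ and $-F(s)/(1+2^{-s})$. The sums of $a_n$ over intervals are bounded, and Theorem \ref{thm2} allows us to require that $2^{-it}$ is close to $1$. So it is enough to show that $(a_n)$ is a Vinogradov sequence. We take $b_p=\tm(p)$. Then (P) is trivial for $k=1$ and for even $k$.

From now on let $k=0$, or let $k\ge3$ be odd, and put
\[
 f(n)=\tm(n)\tm(kn),\qquad\kappa=\log_2(k+2).
\]
Digits of multiples were studied by Dartyge and Tenenbaum \cite{DT}, and bilinear sums of digital functions by Mauduit and Rivat \cite{MR1,MR2}. We need estimates that are uniform in $k$ and valid for all $M\le N$, so we give the proofs. Below, $c$ denotes small positive absolute constants.

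\step{1. Linear sums.}
We show that for every interval $I$ of non-negative integers, every real $\alpha$ and every integer $0\le\gamma\le k$,
\begin{equation}\label{lin}
 \sum_{n\in I}\tm(n)\tm(kn+\gamma)e(\alpha n)\ll|I|^{1-c/\kappa}.
\end{equation}
Let $\Gamma(d)$ be the mean value of $\tm(n)\tm(n+d)$. By Mahler \cite{Mahler},
\[
 \Gamma(0)=1,\qquad\Gamma(2d)=\Gamma(d),\qquad\Gamma(2d+1)=-\tfrac12\big(\Gamma(d)+\Gamma(d+1)\big).
\]
Hence $\Gamma(1)=\Gamma(2)=-1/3$, and $|\Gamma(d)|\le1/3$ for $d\ge1$. For $d\ge2$ and $d'=\lfloor d/2\rfloor$ we have
\[
 \Gamma(d)+\Gamma(d+1)=\pm\tfrac12\big(\Gamma(d')-\Gamma(d'+1)\big)\le\tfrac13.
\]
Since also $\Gamma(3)=1/3$, we find that $\Gamma(2k)=\Gamma(k)\ge-1/6$ for all our $k$.

Put $h(a)=\tm_\ell(a)\tm_\ell(ka+\gamma)$. Up to an error $O((k+1)2^{-\ell})$, the two functions
\[
 \tm_\ell(a)\tm_\ell(a+2)\qquad\text{and}\qquad\tm_\ell(ka+\gamma)\tm_\ell(ka+\gamma+2k)
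\]
have means $\Gamma(2)$ and $\Gamma(2k)$ over $a\bmod2^\ell$. So $h(a+2)=-h(a)$ for a proportion at least $1/12-O((k+1)2^{-\ell})$ of the residues $a$. For these $a$,
\begin{equation}\label{sqrt5}
 |h(a)+h(a+1)e(\alpha)+h(a+2)e(2\alpha)|\le\sqrt5<3.
\end{equation}
Let $2^LU_L$ be the supremum of the modulus of the sum in \eqref{lin} over all $\alpha$, all $\gamma$ and all intervals $[m2^L,(m+1)2^L)$. For $n=a+2^\ell n'$ with $0\le a<2^\ell$ we have
\[
 \tm(n)\tm(kn+\gamma)=h(a)\,\tm(n')\tm(kn'+\gamma'),\qquad\gamma'=\lfloor(ka+\gamma)/2^\ell\rfloor\in[0,k].
\]
The $a$ with a given value of $\gamma'$ form an interval $J_{\gamma'}$. Thus for $L\geq\ell$
\[
 U_L\le U_{L-\ell}\,\sup_{\alpha,\gamma}\ 2^{-\ell}\sum_{\gamma'=0}^k\Big|\sum_{a\in J_{\gamma'}}h(a)e(\alpha a)\Big|.
\]
We average each inner sum over the shifts by $0$, $1$ and $2$, with an error $O(1)$, and use \eqref{sqrt5}. If $\ell$ is $\lceil\kappa\rceil$ plus a large absolute constant, we get $U_L\le(1-c)U_{L-\ell}$. Hence $U_L\ll2^{-cL/\kappa}$. Dividing $I$ into blocks of length $2^L\asymp|I|^{1/2}$ gives \eqref{lin}.

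\step{2. Bilinear sums.}
We show that for $M\le N$ and $|\alpha_m|,|\beta_n|\le1$,
\begin{equation}\label{bil}
 \mathcal B:=\E_{m\le M,\,n\le N}\;\alpha_m\beta_nf(mn)\ll(k+1)M^{-c/\kappa}.
\end{equation}
The case $k=0$ gives (B). Following \cite{MR2}, we remove the low and the high digits. Put
\[
 \mu=\lfloor\log_2M\rfloor,\quad\rho=\lfloor\mu/100\rfloor,\quad R=2^\rho,\quad u=\mu-2\rho,\quad v=\mu+2\rho,\quad L=4\rho.
\]
We may assume that $M$ is large and that $k<R$. We average over the shifts $m\mapsto m+q2^u$ and $n\mapsto n+r$ with $0\le q,r<R$, and apply the Cauchy--Schwarz inequality twice. Boundary terms and diagonal terms contribute $O(1/R)$. With $m'=m+q2^u$ we obtain
\begin{equation}\label{box}
 |\mathcal B|^4\ll\frac1R+\E_{1\le q,r\le R}\Big|\E_{m,n}\,f(mn)f(m(n+r))f(m'n)f(m'(n+r))\Big|.
\end{equation}
We have
\[
 f(n)=\tm_u(n)\tm_u(kn)\cdot W(n/2^v)\cdot\tm(\lfloor n/2^v\rfloor)\tm(\lfloor kn/2^v\rfloor),
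\]
where $W(x)=\tm_L(\lfloor2^Lx\rfloor)\tm_L(\lfloor2^Lkx\rfloor)$ has period $1$ and variation $O((k+1)R^4)$. The factors $\tm_u$ cancel in \eqref{box}, because $m'\equiv m\pmod{2^u}$. Put
\[
 x=\frac{mn}{2^v},\qquad z=\frac{qn}{2^L},\qquad y=\frac{mr}{2^v},\qquad y'=\frac{m'r}{2^v}.
\]
The factors from the high digits also cancel, provided that $\lfloor jx\rfloor=\lfloor j(x+y)\rfloor$ and $\lfloor j(x+z)\rfloor=\lfloor j(x+z+y')\rfloor$ for $j=1$ and $j=k$. Since $0\le y,y'\le3/R$, this excludes $O(k+1)$ intervals of $x\bmod1$, of total length $O((k+1)/R)$. Outside them the product in \eqref{box} equals
\[
 W(x)W(x+y)W(x+z)W(x+z+y').
\]

Fix $m$ and the class of $n$ modulo $2^L$. Then $z$ is fixed modulo $1$, and $x$ runs through $N'\asymp N/R^4$ terms of a progression with difference $m/2^u$. By the Erd\H os--Tur\'an inequality its discrepancy is
\[
 \ll M^{-1/3}+\sum_{h\le M^{1/3}}\frac1h\min\Big(1,\frac1{N'\|hm/2^u\|}\Big),
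\]
where $\|\cdot\|$ is the distance to the nearest integer. The mean of the minimum over $m\le M$ is $O(h2^{-u}+(\log M)/N')$. So the mean discrepancy is $O(M^{-1/3})$. By Koksma's inequality, the inner average in \eqref{box} is at most $\E_m\Phi(y')+O((k+1)/R)$ in modulus, where
\[
 \Phi(y')=\int_0^1\Big|\E_{a\bmod2^L,\ g\mid a}\,W\Big(x+\frac a{2^L}\Big)W\Big(x+y'+\frac a{2^L}\Big)\Big|\,dx,\qquad g=\gcd(q,2^L).
\]
The function $\Phi$ has Lipschitz constant $O((k+1)R^4)$. As $m$ varies, $y'$ moves in steps of $r/2^v$ through an interval of length at least $R^2/2^L$. With a further error $O((k+1)/R)$ we may therefore replace $\E_m$ by an average of integrals over intervals of length $R/2^L$. It is then enough to prove, for all $x,x'\ge0$, that
\begin{equation}\label{corr}
 \E_{0\le d<R}\Big|\E_{a\bmod2^L,\ g\mid a}\,W\Big(x+\frac a{2^L}\Big)W\Big(x'+\frac{a+d}{2^L}\Big)\Big|\ll g^{1/2}R^{-c/\kappa}.
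\end{equation}
Indeed $\E_q\,g^{1/2}\ll1$, so \eqref{corr} implies \eqref{bil}.

With $b'=b+\lfloor2^Lx'\rfloor$ and $\gamma=\lfloor k\{2^Lx'\}\rfloor$ we have $W(x'+b/2^L)=\tm_L(b')\tm_L(kb'+\gamma)$. Since $2kR\le2^L$, any interval of $2R$ values of $b$ splits into $O(1)$ intervals on each of which this equals $\pm\tm(b')\tm(kb'+\gamma)$ with a fixed sign. By \eqref{lin} its Fourier transform over such an interval is $O(R^{1-c/\kappa})$. Now divide the range of $a$ into blocks of length $R$, and replace the absolute value by unimodular coefficients depending on $d$. By Parseval's identity, the double sum over $d$ and one block is
\[
 \ll R^{1-c/\kappa}\cdot R^{1/2}(R/g)^{1/2}.
\]
It has $R^2/g$ terms, and \eqref{corr} follows.

\step{3. Sums over primes.}
Let $k$ be odd with $3\le k\le(\log x)^A$, so that $\kappa\ll_A\log\log x$. We apply Vaughan's identity \cite[Chapter 13]{IK} to $\sum_{n\le x}\Lambda(n)f(n)$, with both parameters equal to $V=\exp(\sqrt{\log x})$. In the type I sums we detect divisibility by additive characters and use \eqref{lin}. They contribute $O(V^2x^{1-c/\kappa}\log x)$.

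In the type II sums both variables exceed $V$, and the coefficients are bounded by $\log x$ and by the divisor function. The terms in which the divisor function exceeds $D$ contribute $O(x(\log x)^{O(1)}/D)$. By \eqref{bil} and separation of variables, the other terms contribute $O(Dkx(\log x)^{O(1)}V^{-c/\kappa})$. We take for $D$ a large power of $\log x$ and sum by parts. This gives
\[
 \sum_{p\le x}\tm(p)\tm(kp)\ll_Ax(\log x)^{-A},
\]
which completes the proof of (P).
\end{proof}

\section{Universality for irrational rotations}

\begin{defn}
An irrational number $\alpha$ has \emph{type at most} $\tau$, where $\tau\ge1$, if $\|q\alpha\|\gg q^{-\tau-\eps}$ for all integers $q\ge1$.
\end{defn}

We may take $\tau=1$ for almost all $\alpha$, and by Roth's theorem for all algebraic irrationals. In these cases each strip in the next theorem is the whole of $1/2<\Re(s)<1$.

\begin{thm}\label{thm4}
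Let $0<\alpha<1$ have type at most $\tau$.
\begin{enumerate}
\item Hecke's zeta-function $\sum_{n\ge1}(\{n\alpha\}-\frac12)n^{-s}$ is strongly universal in the strip $\max(\frac12,1-\frac1\tau)<\Re(s)<1$.
\item The Beatty zeta-function $\sum_{n\ge1}\lfloor n/\alpha\rfloor^{-s}$, continued analytically, is strongly universal in the same strip.
\item The Hardy--Littlewood series $\sum_{n\ge1}e(\alpha n^2)n^{-s}$ is strongly universal in the strip $1-\frac1{\tau+1}<\Re(s)<1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d=1$ or $2$. Let $\varphi$ be a function of period $1$ and bounded variation whose Fourier coefficients satisfy $\hat\varphi(0)=0$ and $\hat\varphi(1)\ne0$. We show that the column
\begin{equation}\label{pair}
 a_n=\big(\varphi(\alpha n^d),\ \mathbf 1_{n\text{ prime}}\big)^{\mathsf T}
\end{equation}
is a Vinogradov sequence. Its first coordinate is then one as well. In this proof $c>0$ may depend on $\tau$.

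\step{1. Condition (P).}
If $|\beta-a/q|\le q^{-2}$ and $(a,q)=1$, then
\[
 \sum_{p\le x}e(\beta p^d)\log p\ll x^{1+\eps}\big(q^{-1}+x^{-2/5}+qx^{-d}\big)^{1/4};
\]
see \cite[Theorem 13.6]{IK} for $d=1$ and \cite{Harman} for $d=2$. We apply this to $\beta=h\alpha$ with $1\le h\le x^c$, choosing $q\le x^{1/2}$ by Dirichlet's theorem. The assumption on $\alpha$ makes $q$ at least a fixed power of $x$. By the Erd\H os--Tur\'an inequality, the numbers $\alpha p^d$ with $p\le x$ therefore have discrepancy $O(x^{-c})$ modulo $1$. The same holds for $\alpha n^d$ with $n\le x$, by Weyl's inequality.

Take $b_p=(e(-\alpha p^d)/\hat\varphi(1),\,1)$. Then $a_{kp}b_p$ is a periodic matrix function of $\alpha p^d$, with variation $O(k^d)$ and mean value $\mathbf 1_{k=1}\mathrm{Id}$. Koksma's inequality gives (P).

\step{2. Condition (B).}
The second coordinate contributes $O(N)$. For the first, let $H=\lceil M^c\rceil$, and let $\varphi_H$ be the Fej\'er mean of $\varphi$ of order $H$. The function $|\varphi-\varphi_H|$ has variation $O(1)$ and mean value $O(H^{-1/2})$. By the Cauchy--Schwarz inequality, the mean square bound for the divisor function and Koksma's inequality,
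\[
 \sum_{m\le M}\sum_{n\le N}|\varphi-\varphi_H|(\alpha m^dn^d)\ll MN(\log2N)^{3/2}\big(H^{-1/2}+(MN)^{-c}\big)^{1/2}.
\]
So it suffices to save a power of $M$ in $\mathcal B_h=\E_{m,n}\,\alpha_m\beta_ne(h\alpha m^dn^d)$ for $0<|h|\le H$. Two applications of the Cauchy--Schwarz inequality give
\[
 |\mathcal B_h|^4\le\E_{m',n'}\Big|\E_{m,n}\,e\big(h\alpha(m^d-m'^d)(n^d-n'^d)\big)\Big|.
\]
We apply van der Corput's inequality $d$ times in $m$ and $d-1$ times in $n$, with shifts at most $H$. What remains are linear sums in $n$ with frequency $\ell\alpha$, where $0<|\ell|\ll H^4$. These are $O(H^{4(\tau+1)})$, which is $O(N/H)$ if $c$ is small. Hence $\mathcal B_h\ll H^{-1/32}$, and (B) follows since $\hat\varphi(h)\ll1/|h|$.

\step{3. The three series.}
The discrepancy of $h$ consecutive multiples of $\alpha$ is $O(h^{-1/\tau+\eps})$; see \cite[Chapter 2, Theorem 3.2]{KN}. So $\varphi(\alpha n)$ satisfies \eqref{short} with $\sigma_0=\max(\frac12,1-\frac1\tau)$. Theorem \ref{thm2} with $\varphi(x)=\{x\}-\frac12$ proves the first statement.

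By Weyl's inequality, the sum of $e(\alpha n^2)$ over any $h$ consecutive integers is
\[
 \ll h^{1+\eps}\big(q^{-1}+h^{-1}+qh^{-2}\big)^{1/2}
\]
when $|\alpha-a/q|\le q^{-2}$ and $(a,q)=1$. By Dirichlet's theorem and the assumption on $\alpha$ we can take $h^{2/(\tau+1)-\eps}\ll q\le h^{2\tau/(\tau+1)}$. This gives \eqref{short} with $\sigma_0=1-\frac1{\tau+1}$, and Theorem \ref{thm2} with $\varphi(x)=e(x)$ proves the third statement.

Finally, a positive integer $m$ is of the form $\lfloor n/\alpha\rfloor$ exactly when $\{m\alpha\}>1-\alpha$. The Beatty zeta-function is therefore
\[
 Z(s)+\alpha\zeta(s),\qquad\text{where}\qquad Z(s)=\sum_{n=1}^\infty\frac{\varphi(n\alpha)}{n^s},\quad\varphi(x)=\mathbf 1_{\{x\}>1-\alpha}-\alpha.
\]
Here $\hat\varphi(1)\ne0$. We apply the limit theorem \eqref{limit} to the sequence $(\varphi(n\alpha),(-1)^{n-1})^{\mathsf T}$, which satisfies \eqref{short}, and use $\sum(-1)^{n-1}n^{-s}=(1-2^{1-s})\zeta(s)$. It follows that the shifts of the Beatty zeta-function converge in distribution to
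\[
 Z(\omega,s)+\alpha\exp\big(P(\omega,s)+R(\omega,s)\big),
\]
where
\[
 P(\omega,s)=\sum_p\frac{\omega(p)}{p^s},\qquad R(\omega,s)=\sum_p\sum_{j\ge2}\frac{\omega(p)^j}{jp^{js}}.
\]
The map $(\omega,Z,P)\mapsto Z+\alpha\exp(P+R(\omega,\cdot))$ from $\Omega\times\cH(S)^2$ to $\cH(S)$ is continuous and surjective. By Theorem \ref{thm1} for the sequence \eqref{pair}, the limit distribution thus has full support. The second statement now follows as in the proof of Theorem \ref{thm2}.
\end{proof}

\end{document}
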